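\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\1}{\mathbf 1}

\begin{document}
\title[Mean Curvature Flow on Random Graphs]{Minimizing Movements for Mean Curvature Flow on Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the graph mean curvature flow of van Gennip, Guillen, Osting and Bertozzi, whose time steps are minimum cut problems, on the $\e$-neighborhood graph of $n$ random points of a closed $d$-dimensional manifold. We prove that it converges almost surely, past singularities, to the level set solution of a weighted mean curvature flow. Every sequence of graphs with $n\e^d\gg\log n$ is covered, under an explicit lower bound on the time step $h$. If $d\ge4$ and $n\e^{d+1}\gg\log n$, convergence holds if and only if $h/\e\to\infty$; the same is true for $d=2,3$ with a stronger bound on the degree. This range includes graphs on which the discrete curvature of a smooth set diverges.
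\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the approximation of mean curvature flow by minimum cuts on point clouds. The points are drawn from a density $\rho$ on a closed manifold $M$, and the limiting sets $t\mapsto E_t\subseteq M$ move (formally) according to
\begin{equation}\label{law}
V=-\psi(x)\big(H_{E_t}+2\,\nabla\log\rho\cdot\nu_{E_t}\big)\qquad\text{on }\partial E_t .
\end{equation}
Here $V$ is the outer normal velocity, $\nu_{E_t}$ the outer normal, $H_{E_t}$ the mean curvature, and the \emph{mobility} $\psi$ is a multiple of a power of $\rho$. This is a gradient flow of the weighted perimeter $\int_{\partial E}\rho^2$, which is the large data limit of the graph cut functionals used in clustering and segmentation.

The minimizing movements scheme of Almgren--Taylor--Wang and Luckhaus--Sturzenhecker \cite{ATW,LS} only needs a perimeter and a distance. Van Gennip, Guillen, Osting and Bertozzi \cite{vG} used it to \emph{define} mean curvature flow on a weighted graph. To our knowledge it has remained open whether their evolution approximates a geometric flow on large random graphs, and for which time steps.

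The static problem is well understood. Graph perimeters $\Gamma$-converge \cite{GS}, optimal Cheeger cuts converge as soon as the degree is much larger than $\log n$ \cite{MP}, and rates are known \cite{GMT}. Concerning dynamics, Laux and Lelmi \cite{LL} proved that the thresholding scheme on random geometric graphs converges to a viscosity solution, and Ullrich and Laux \cite{UL} treated a randomly sampled median filter. These two schemes are explicit, and their analysis does not cover the implicit minimum cut step. Minimizing movements have been studied on lattices, where the ratio between time step and mesh size causes pinning and quantized velocities \cite{BGN}, unless the distance is suitably redefined \cite{CDM2}.

Our starting point is the method devised by Chambolle, De Gennaro and Morini \cite{CDM}, after \cite{CMP}, for media which are not translation invariant. They give up equicontinuity and work with half-relaxed limits \cite{BS,BSS}. At a contact point they push the test function slightly into the minimizer, estimate the cost of the portion $W$ that sticks out by a calibration, divide by $|W|$, and let $W$ shrink to a point. A random graph has no translation invariance either, and it carries a natural calibration, the sign of the increment of the test function along an edge.

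The last step of that method, however, breaks down. At a single vertex the divergence of the calibration differs from the curvature by a random term of order $(n\e^{d+2})^{-1/2}$. This is the usual obstruction to viscosity methods on sparse graphs (compare \cite{Cal}). We therefore stop shrinking $W$ at a mesoscopic size, and we keep the nonnegative term that is normally discarded in a calibration argument. This term controls the oscillation of $W$ along the level sets of the test function, and the random errors cancel along those level sets. The result is a viscosity inequality for minimizers which holds without pointwise consistency.

\subsection{Main results}
We write $a\ll b$ if $a/b\to0$ as $n\to\infty$, and we usually omit the index $n$. Throughout the paper we assume
\begin{equation}\tag{H0}\label{H0}
\begin{split}
&M\subset\R^D\text{ is a smooth, compact, connected submanifold without boundary, }\dim M=d\ge2;\\
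&\rho\in C^\infty(M)\text{ is a positive probability density};\quad r\in[0,1];\quad \e=\e_n\to0,\ h=h_n\to0;\\
&\eta:[0,\infty)\to[0,\infty)\text{ is nonincreasing, positive on $[0,1)$ and zero on }[1,\infty).
\end{split}
\end{equation}
Let $X_1,X_2,\dots$ be independent with law $\rho$, and let $V_n=\{X_1,\dots,X_n\}$. Two distinct vertices $x,y$ are joined by an edge of weight $w_{xy}=\eta(|x-y|/\e)$ when $|x-y|<\e$; otherwise $w_{xy}=0$. For $A\subseteq V_n$ and $f,g:V_n\to\R$ we set
\[
c_{xy}=\frac{w_{xy}}{n^2\e^{d+1}},\qquad P_n(A)=\sum_{x\in A,\,y\notin A}c_{xy},\qquad \langle f,g\rangle=\frac1n\sum_{x\in V_n}f(x)g(x).
\]
Let $d_n(x,A)$ be the least number of edges in a path from $x$ to $A$, and define
\[
\sd_A(x)=\e\big(d_n(x,A)-1\big)_+-\e\big(d_n(x,V_n\setminus A)-1\big)_+,\qquad m(x)=\Big(\frac1{n\e^d}\sum_yw_{xy}\Big)^r .
\]
Given $A_0\subseteq V_n$, a \emph{discrete flow} is any sequence such that
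\begin{equation}\label{scheme}
A_j\in\operatorname*{argmin}_{A\subseteq V_n}\Big\{P_n(A)+\frac1h\langle m\,\sd_{A_{j-1}},\1_A\rangle\Big\},\qquad j\ge1,
\end{equation}
with the convention that $\emptyset$ and $V_n$ do not move. We put $A^n(t)=A_{\lfloor t/h\rfloor}$. Up to normalization, \eqref{scheme} is the flow of \cite{vG} for the usual cut functional: $|\sd_A|/\e$ is the graph distance from the endpoints of the cut edges, and $r$ is the exponent of the degree in the scalar product.

Let
\[
\sigma_0=\int_{\R^d}\eta(|z|)\,dz,\qquad\sigma=\frac12\int_{\R^d}\eta(|z|)\,|z_1|\,dz,\qquad\psi=\sigma\sigma_0^{-r}\rho^{1-r}.
\]
The level set form of \eqref{law} is
\begin{equation}\label{pde}
\partial_tu=\LL u:=\psi\Big(\Delta u-\frac{\nabla^2u(\nabla u,\nabla u)}{|\nabla u|^2}+2\nabla\log\rho\cdot\nabla u\Big),\qquad u(\cdot,0)=u_0 .
\end{equation}
It has a unique continuous viscosity solution for every $u_0\in C^0(M)$; see Section \ref{s:level}. Our hypotheses on the scales are
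\begin{align}
&\e\ll h,\tag{H1}\label{H1}\\
&n\e^d\,\omega_d(h)\gg\log n,\qquad\text{where }\ \omega_d(h)=\begin{cases}h^{3/2}&d=2,\\ h/(\log h)^2&d=3,\\ h&d\ge4.\end{cases}\tag{H2}\label{H2}
\end{align}
If $n\e^d\gg\log n$, they hold for all sufficiently slowly vanishing $h$.

\begin{teo}[Convergence]\label{t:main}
Assume \eqref{H0}, \eqref{H1} and \eqref{H2}. Almost surely, the following holds. Let $u_0\in C^0(M)$, let $u$ solve \eqref{pde}, and let $A^n(\cdot)$ be any discrete flows with
\[
V_n\cap\{u_0>0\}\subseteq A^n(0)\subseteq\{u_0\ge0\}.
\]
Then for all compact sets $K^\pm\subset\{\pm u>0\}\subset M\times[0,\infty)$, all large $n$ and all $x\in V_n$,
\begin{equation}\label{concl}
(x,t)\in K^+\ \Longrightarrow\ x\in A^n(t),\qquad(x,t)\in K^-\ \Longrightarrow\ x\notin A^n(t).
\end{equation}
In particular, if $\{u(\cdot,t)=0\}$ has zero volume, the fraction of vertices lying in $A^n(t)\triangle\{u(\cdot,t)>0\}$ tends to zero.
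\end{teo}

No regularity of the limit and no convergence of the energies is assumed. If \eqref{H2} is strengthened to
\begin{equation}\tag{H3}\label{H3}
n\e^d\,\omega_d(\e)\gg\log n,
\end{equation}
we can describe the admissible time steps exactly.

\begin{teo}[Sharpness of the time step]\label{t:sharp}
Assume \eqref{H0}, \eqref{H3} and $\liminf h/\e<\infty$. Then there is $u_0$, with $\{u_0>0\}$ a geodesic ball, such that almost surely \eqref{concl} fails for every choice of the discrete flows. Hence, under \eqref{H0} and \eqref{H3}, the scheme converges for all initial data if and only if $h/\e\to\infty$.
\end{teo}

For $d\ge4$, \eqref{H3} asks for a degree $n\e^d\gg\e^{-1}\log n$, while pointwise consistency of the curvature requires $n\e^d\gg\e^{-2}$. When \eqref{H3} fails we do not claim that \eqref{H2} is necessary, and we do not treat graphs of bounded degree.

\section{Preliminaries}
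We denote by $d_M$ the geodesic distance and by $B_R(x)$ the ball for the distance of $\R^D$. For $v:V_n\to\R$ we write $\|v\|_1=\langle|v|,1\rangle$, and $\mu_n(A)=\#A/n$. The letters $c,C$ denote positive constants independent of $n$. If $\nabla\theta\ne0$ and $\nu=\nabla\theta/|\nabla\theta|$, we set
\[
\HH[\theta]=\sigma\big(\rho\operatorname{div}\nu+2\nabla\rho\cdot\nu\big),\qquad\text{so that}\qquad\LL\theta=(\sigma_0\rho)^{-r}|\nabla\theta|\,\HH[\theta].
\]

\subsection{The first variation of the graph perimeter}
Given a function $\vartheta$ on an open subset of $M$, we introduce the antisymmetric kernel and the curvatures
\[
k(x,y)=\frac{\eta(|x-y|/\e)}{\e^{d+1}}\sgn\big(\vartheta(y)-\vartheta(x)\big),\quad
\kappa(x)=\frac1n\sum_{y\in V_n}k(x,y),\quad\bar\kappa(x)=\int_Mk(x,y)\rho(y)\,dy .
\]

\begin{lemma}\label{l:mean}
We have $\bar\kappa=\HH[\vartheta]+o(1)$ on compact subsets of the domain of $\vartheta$, uniformly for $\|\vartheta\|_{C^3}$ and $1/|\nabla\vartheta|$ bounded.
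\end{lemma}
\begin{proof}
Write $y=\exp_x(\e z)$, with the $z_d$-axis along $\nu(x)$. Then $|x-y|=\e|z|(1+O(\e^2))$ and $dy=\e^d(1+O(\e^2))dz$. As $\eta$ is monotone, replacing $\eta(|x-y|/\e)\,dy$ by $\e^d\eta(|z|)\,dz$ changes $\bar\kappa$ by $O(\e)$. Let $B=\nabla^2\vartheta(x)/|\nabla\vartheta(x)|$. The sign in $k$ changes across a graph $z_d=-\frac\e2B(z',z')+O(\e^2)$. If it changed across $\{z_d=0\}$, the expansion of $\rho$ would give $\bar\kappa=2\sigma\nabla\rho\cdot\nu+O(\e)$. The layer between the two surfaces contributes
\[
\rho(x)\int_{\R^{d-1}}\eta(|z'|)B(z',z')\,dz'+o(1)=\sigma\rho\operatorname{div}\nu+o(1).
\]
Here we used that $\int_{\R^{d-1}}\eta(|z'|)z_1^2\,dz'$ and $\sigma$ both equal $|B_1^{d-1}|\int_0^1\eta(t)t^d\,dt$, by polar coordinates.
\end{proof}

We call $A$ a \emph{$g$-minimizer} if it minimizes $P_n(\cdot)+\langle g,\1_{(\cdot)}\rangle$. Comparing $A$ with $A\setminus W$ gives
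\begin{equation}\label{min}
\sum_{x\in W,\,y\notin A}c_{xy}+\langle g,\1_W\rangle\le\sum_{x\in W,\,y\in A\setminus W}c_{xy}\qquad\text{for all }W\subseteq A .
\end{equation}
The next lemma is the graph version of the calibration step of \cite{CDM}, with the remainder retained.

\begin{lemma}\label{l:cal}
Let $A$ be a $g$-minimizer, let $\vartheta$ be injective on $V_n\cap U$, and let $W=\{x\in A\cap U:\vartheta(x)>t\}$. If all neighbors of the vertices of $W$ lie in $U$, then
\[
\langle\kappa+g,\1_W\rangle+2\sum_{x\in W,\ y\notin A,\ \vartheta(y)<\vartheta(x)}c_{xy}\le0 .
\]
\end{lemma}
\begin{proof}
By antisymmetry, $\langle\kappa,\1_W\rangle=\sum_{x\in W,\,y\notin W}c_{xy}\sgn(\vartheta(y)-\vartheta(x))$. The sign is $-1$ if $y\in A\setminus W$, and it is $1-2\cdot\1_{\{\vartheta(y)<\vartheta(x)\}}$ if $y\notin A$. Now use \eqref{min}.
\end{proof}

\subsection{Concentration estimates}
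Set
\[
b=\Big(\frac{\log n}{n\e^d}\Big)^{1/2},\qquad\Gamma(\beta)=\sum_{1\le2^i\le1/\beta}2^{i(3-d)/2}.
\]
Thus $\Gamma(\beta)$ is of order $\beta^{-1/2}$, $\log(1/\beta)$ or $1$ for $d=2$, $d=3$ or $d\ge4$ respectively, and \eqref{H2} says that $b\,\Gamma(\sqrt h)\ll\sqrt h$. We fix a deterministic sequence $\beta=2^{-N}\to0$ such that
\begin{equation}\label{beta}
\e\ll\beta,\qquad b\,\Gamma(\beta)\ll\beta .
\end{equation}
Under \eqref{H1} and \eqref{H2} we can and do choose $\beta^2\ll h$. Under \eqref{H3} we choose $\beta^2\ll\e$.

Take a finite family of charts $\xi=(\xi',\xi_d)$, each onto a neighborhood of $[-3,3]^d$, such that the sets $\{\xi\in(-1,1)^d\}$ cover $M$. We assume that the family is closed under permutations and changes of sign of the coordinates. For $\Lambda\in\mathbb N$, a \emph{$\Lambda$-frame} is one of these charts together with a polynomial $q(\xi')$ of degree at most two whose coefficients lie in $n^{-1}\Z\cap[-\Lambda,\Lambda]$. In a frame we always use
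\[
\vartheta=\xi_d-q(\xi'),\qquad Y=(\xi',\vartheta),\qquad f=\kappa-\bar\kappa .
\]
The coordinates $Y$ are bi-Lipschitz, with constants depending only on $\Lambda$. We identify sets with their images under $Y$, and $|\cdot|$ is the Lebesgue measure in these coordinates.

Let $\ell=c_\Lambda\e$. A \emph{cell} is a half-open box $Q$ of the grid $\ell\Z^{d-1}\times\beta\ell\Z$, so that $|Q|=\beta\ell^d$. We take $c_\Lambda$ so small that any two points whose $Y$-coordinates all differ by at most $2\ell$ are at distance at most $\e/2$. A \emph{block} of width $L=2^i\ell$, $i\ge0$, and height $H\le L$ is a product $S=S'\times I$, where $S'$ is a cube of the grid $L\Z^{d-1}$ and $I$ is an interval of length $H$ with endpoints in $\beta\ell\Z$. We only consider cells and blocks contained in $\{\xi\in[-2,2]^d\}$.

\begin{lemma}\label{l:conc}
Almost surely, for every $\Lambda$ there is $C$ such that the following holds for large $n$, in every $\Lambda$-frame.
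\begin{itemize}
\item[(i)] Every cell $Q$ satisfies $C^{-1}|Q|\le\mu_n(V_n\cap Q)\le C|Q|$.
\item[(ii)] On the vertices in $\{\xi\in[-2,2]^d\}$, $\vartheta$ is injective and $|f|\le Cb/\e$.
\item[(iii)] Every block $S$ of width $L$ and height $H$ satisfies
\[
|\langle f,\1_S\rangle|\le C\,b\,\min\{1,H/\e\}\,(\e L)^{(d-1)/2}.
\]
\item[(iv)] We have $(n\e^d)^{-1}\sum_yw_{xy}=\sigma_0\rho(x)+o(1)$ uniformly in $x\in V_n$. Moreover, every point of $M$ is within geodesic distance $\gamma\e$ of a vertex, where $\gamma=b^{1/d}\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
Replace $V_n$ by a Poisson process of intensity $n\rho$. This process has exactly $n$ points with probability at least $cn^{-1/2}$, and in that case it is distributed as $V_n$. The number of frames, cells and blocks is at most a power of $n$. By the Borel--Cantelli lemma it is then enough to show that each estimate fails with probability $O(n^{-p})$, for any given $p$. We use Bernstein's inequality for Poisson processes: with probability at least $1-2n^{-p}$,
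\begin{equation}\label{bern}
\Big|\sum_x\varphi(x)-n\int\varphi\rho\Big|\le C_p\Big(n\log n\int\varphi^2\rho\Big)^{1/2}+C_p\|\varphi\|_\infty\log n .
\end{equation}
Since $n|Q|\ge c\beta b^{-2}\log n\gg\log n$, this gives (i). It also gives the bound in (ii) and the first part of (iv), if we condition on the vertex $x$ and use the Mecke formula \cite{LP}. Ties in $\vartheta$ have probability zero. The second part of (iv) follows by considering a $\gamma\e/2$-net of $M$, because $n(\gamma\e)^d\gg\log n$.

To prove (iii), put $\alpha=\min\{1,H/\e\}$ and
\[
G(y)=\sum_{x\in V_n\cap S}k(x,y),\qquad\tilde G(x)=\int_Sk(x,y)\rho(y)\,dy .
\]
The edges inside $S$ cancel by antisymmetry, so
\[
\langle f,\1_S\rangle=\frac1{n^2}\Big(\sum_{y\in V_n\setminus S}G(y)-n\int_{M\setminus S}G\rho\Big)-\frac1n\sum_{x\in V_n\cap S}\tilde G(x)=:F_1-F_2 .
\]
Condition on the points in $S$, assuming that (i) holds for the cells in $S$. The points outside $S$ are independent of them. We have $|G|\le Cn\alpha/\e$, and outside $S$ the function $G$ vanishes except on a set of volume $C\e L^{d-1}$. Since $\log n/(n\e)=b^2\e^{d-1}$, inequality \eqref{bern} gives
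\[
|F_1|\le C\alpha\Big(\frac{L^{d-1}\log n}{n\e}\Big)^{1/2}+C\alpha\frac{\log n}{n\e}\le C\alpha b(\e L)^{(d-1)/2}.
\]
Next, $\int_S\tilde G\rho=0$, again by antisymmetry. At points of $S$ within distance $\e$ of $\partial S$ we have $|\tilde G|\le C\alpha/\e$. Other points of $S$ exist only if $\alpha\ge c$, and there $\tilde G=\bar\kappa$ is bounded by Lemma \ref{l:mean}. Hence $\int_S\tilde G^2\rho\le C\alpha^2L^{d-1}/\e$, and \eqref{bern} bounds $F_2$ in the same way.
\end{proof}

From now on we fix a sample for which Lemma \ref{l:conc} holds and $\mu_n$ converges weakly to $\rho$. The rest of the argument is deterministic. Divide a geodesic into arcs of length at most $(1-3\gamma)\e$ and use (iv). This shows that the graph is connected and that
\begin{equation}\label{hop}
\frac{|x-y|}\e\le d_n(x,y)\le\Big\lceil\frac{d_M(x,y)}{(1-3\gamma)\e}\Big\rceil\qquad\text{for all }x,y\in V_n .
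\end{equation}

\section{The minimizing movements approach}
In this section we prove two estimates for minimizers: a bound on the displacement in one step, and a curvature inequality at contact points. Both rely on inequalities for functions on the cells, which we establish first.

\subsection{Estimates on thin cells}
Fix a $\Lambda$-frame and a function $v:V_n\to[0,\infty)$ supported in $\{\xi\in[-\frac32,\frac32]^d\}$. Let $\bar v$ be equal, on each cell, to the average of $v$ over the vertices of that cell. Given a cell $Q$, let $Q_0$ be the cell right below it and let $Q_i=Q_0+\ell e_i$ for $1\le i<d$. We define
\[
\D(v)=\sum_Q\sum_{i=0}^{d-1}|Q|\avg_{x\in V_n\cap Q,\ y\in V_n\cap Q_i}\big(v(x)-v(y)\big)_+ .
\]
The pairs appearing here have $w_{xy}\ge\eta(1/2)$. By Lemma \ref{l:conc}(i), every $\varphi\ge0$ therefore satisfies
\begin{equation}\label{edges}
|Q|\avg_{x\in V_n\cap Q,\ y\in V_n\cap Q_i}\varphi(x,y)\le\frac{C\e}\beta\sum_{x\in V_n\cap Q,\ y\in V_n\cap Q_i}c_{xy}\,\varphi(x,y).
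\end{equation}
We write $|D_i\bar v|$ for the total variation of $\bar v$ in the direction $Y_i$.

\begin{lemma}\label{l:sob}
We have
\begin{equation}\label{poin}
\|v-\bar v\|_1\le C\D(v),\qquad\sum_{i<d}|D_i\bar v|\le\frac C\e\D(v),\qquad|D_d\bar v|\le\frac C{\beta\e}\D(v).
\end{equation}
Moreover, with $a=\mu_n(\{v>0\})$,
\begin{equation}\label{sob}
\|v\|_1\le C\,\D(v)\Big(1+\big(a/|Q|\big)^{1/d}\Big).
\end{equation}
These inequalities and \eqref{edges} also hold for the cubic cells obtained by replacing $\beta$ with $1$.
\end{lemma}
\begin{proof}
For each $i$, the sum $\sum_Q(\bar v|_Q-\bar v|_{Q_i})$ vanishes, as $v$ has compact support. Hence replacing the positive part by the absolute value in the definition of $\D(v)$ just doubles it. This gives the bound on $|D_d\bar v|$. Two vertices of $Q$ can be compared through a vertex of $Q_0$. A vertex of $Q$ and one of $Q+\ell e_i$ can be compared through a vertex of $Q_i$. Averaging over the three vertices and using Lemma \ref{l:conc}(i), we obtain the other two bounds in \eqref{poin}.

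The Gagliardo--Nirenberg inequality in product form now gives
\[
\|\bar v\|_{L^{d/(d-1)}}\le\prod_{i=1}^d|D_i\bar v|^{1/d}\le C\D(v)|Q|^{-1/d}.
\]
Since $\|v\|_1\le\|v-\bar v\|_1+\langle\bar v,\1_{\{v>0\}}\rangle$, estimate \eqref{sob} follows from H\"older's inequality and Lemma \ref{l:conc}(i). We only used the bounds on the number of vertices per cell, and these pass to unions of cells.
\end{proof}

The next lemma exploits the cancellations in $f$. Its proof follows the pattern of the multiscale Poincar\'e inequalities of stochastic homogenization \cite{AKM}, except that the first scales are averaged only along the level sets of $\vartheta$.

\begin{lemma}\label{l:noise}
Uniformly in $v$ and in the $\Lambda$-frame,
\[
|\langle f,v\rangle|\le o(1)\Big(\frac\beta\e\,\D(v)+\|v\|_1\Big).
\]
\end{lemma}
\begin{proof}
Write $\D=\D(v)$ and $L_i=2^i\ell$. Choose $N_*$ so that $L_{N_*}$ is comparable to a constant, small enough that the grid cubes of that side meeting the support of $v$ lie in $\{\xi\in[-2,2]^d\}$. By \eqref{beta}, $N\le N_*$ for large $n$. For $0\le i\le N$, let $v_i$ be the Lebesgue average of $\bar v$ on the blocks of width $L_i$ and height $\beta\ell$. For $N\le i\le N_*$, let $v^i$ be its average on the cubes of the grid $L_i\Z^d$. Then $v_0=\bar v$ and
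\[
v=(v-v_0)+\sum_{i<N}(v_i-v_{i+1})+(v_N-v^N)+\sum_{N\le i<N_*}(v^i-v^{i+1})+v^{N_*}.
\]
We estimate the five terms in turn.

By Lemma \ref{l:conc}(ii) and \eqref{poin}, $|\langle f,v-v_0\rangle|\le Cb\D/\e$.

The function $v_i-v_{i+1}$ is constant on blocks $S$ of width $L_i$ and height $\beta\ell$. For these, Lemma \ref{l:conc}(iii) gives $|\langle f,\1_S\rangle|\le Cb\e^{-1}2^{-i(d-1)/2}|S|$. The Poincar\'e inequality in the variables $\xi'$ and \eqref{poin} give $\int|v_i-v_{i+1}|\,dY\le C2^i\D$. So the first sum contributes at most $Cb\,\Gamma(\beta)\D/\e$.

On each cube $S'\times[t_0,t_0+L_N)$, the function $v_N-v^N$ depends only on $\vartheta$ and has zero mean. It is thus a linear combination of indicators of blocks $S'\times[t,t_0+L_N)$, and the absolute values of the coefficients add up to at most twice its variation in $\vartheta$. Since $L_N=\ell/\beta$, Lemma \ref{l:conc}(iii) yields
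\[
|\langle f,v_N-v^N\rangle|\le Cb\,(\e/L_N)^{(d-1)/2}|D_d\bar v|\le Cb\,\beta^{(d-3)/2}\D/\e\le Cb\,\Gamma(\beta)\D/\e .
\]

For a cube $S$ of side $L_i$ we have $|\langle f,\1_S\rangle|\le Cb\,2^{-i(d-1)/2}|S|/L_i$. Moreover $\int|v^i-v^{i+1}|\,dY\le CL_i\D/(\beta\e)$ by the Poincar\'e inequality. The second sum is therefore bounded by a geometric series, whose value is at most $Cb\,\beta^{(d-3)/2}\D/\e$.

Finally, the same bound on cubes gives $|\langle f,v^{N_*}\rangle|\le Cb\|v\|_1$. We conclude by \eqref{beta}.
\end{proof}

\subsection{The discrete scheme}
The set $A_j$ in \eqref{scheme} is a $g$-minimizer for $g=m\,\sd_{A_{j-1}}/h$. Since $P_n(V_n\setminus A)=P_n(A)$ and $\sd_{V_n\setminus A}=-\sd_A$, the complements of a discrete flow form a discrete flow. We first adapt the classical density argument of \cite{LS}.

\begin{lemma}\label{l:jump}
Let $R>0$. For large $n$, for every discrete flow and every $j\ge1$, each vertex of $A_j$ is at distance less than $R$ from $A_{j-1}$.
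\end{lemma}
\begin{proof}
We may assume that $R$ is small. Suppose that $\bar x\in A:=A_j$ is at distance at least $R$ from $A_{j-1}$. By \eqref{hop} and Lemma \ref{l:conc}(iv), $g\ge cR/h$ on $B_{R/2}(\bar x)$. For $t\le R/2$ let
\[
a(t)=\mu_n(A\cap B_t(\bar x)),\qquad v_t(x)=(t-|x-\bar x|)_+\1_A(x),\qquad I(t)=\|v_t\|_1=\int_0^ta .
\]
By \eqref{min} with $W=\{\bar x\}$, edges into $A$ carry at least half of the total weight at $\bar x$. Hence $a(t)\ge c\e^d$ for $t\ge\e$.

Next, apply \eqref{min} to $W=A\cap B_\tau(\bar x)$ and integrate over $\tau\in(0,t)$:
\[
\sum_{x\in A,\,y\notin A}c_{xy}v_t(x)+\langle g,v_t\rangle\le\sum_{x,y\in A}c_{xy}\big(v_t(x)-v_t(y)\big)_+\le Ca(t).
\]
It follows that $I(R/2)\le Ch/R$ and $\sum_{x,y}c_{xy}(v_t(x)-v_t(y))_+\le Ca(t)$. We use cubic cells in a frame around $\bar x$ with $q=0$. Then \eqref{edges} gives $\D(v_t)\le C\e a(t)$, and \eqref{sob} gives $I\le C(I')^{1+1/d}$ a.e.\ on $(\e,R/2)$. Integrating, $I(R/2)\ge c(R/2-\e)^{d+1}$. The two bounds on $I(R/2)$ are incompatible for small $h$.
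\end{proof}

\subsection{The contact inequality}
The following is the central estimate of the paper. It also holds along subsequences, with the same proof.

\begin{prop}\label{p:key}
Let $s=s_n\to0$ with $\beta^2\ll s$. Let $A^n$ be $g_n$-minimizers, and let $x_n\in A^n$ converge to $x_0$. Let $\theta_n\to\theta$ in $C^2$ on a neighborhood $U$ of $x_0$, with $\nabla\theta(x_0)\ne0$, and suppose that
\[
\theta_n\le\theta_n(x_n)\qquad\text{on }A^n\cap U .
\]
Then for every $\delta>0$ there are a constant $C$ and, for large $n$, vertices $z_n\in A^n$ such that
\[
|z_n-x_n|\le C\sqrt s,\qquad\theta_n(z_n)\ge\theta_n(x_n)-Cs,\qquad g_n(z_n)\le-\HH[\theta](x_0)+\delta .
\]
\end{prop}

\begin{proof}
By \eqref{beta}, $s\gg\beta\e$, $\sqrt s\gg\e$ and $s\gg1/n$.

\noindent\textbf{Step 1.} We push a barrier into $A^n$. Choose a chart with $\xi(x_0)\in(-1,1)^d$ and $\partial_{\xi_d}\theta(x_0)>0$. Near $x_0$, the set $\{\theta_n\le\theta_n(x_n)\}$ is a subgraph $\{\xi_d\le\phi_n(\xi')\}$, and $\phi_n$ converges in $C^2$. Let $p_n$ be the second order Taylor polynomial of $\phi_n$ at $\xi_n'=\xi'(x_n)$, and let $\tau\in(0,1)$. Shrinking $U$, we may assume that $|\phi_n-p_n|\le\frac\tau2|\xi'-\xi_n'|^2$ on $U$ for large $n$. For some fixed $\Lambda$ there are $\Lambda$-frames whose polynomials $q$ have coefficients within $1/n$ of those of
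\[
p_n+\tau|\xi'-\xi_n'|^2-s .
\]
For the corresponding functions $\vartheta=\xi_d-q$ and large $n$,
\begin{equation}\label{shape}
\vartheta(x_n)\ge\tfrac34s,\qquad\vartheta\le\phi_n-q\le\tfrac54s-\tfrac\tau2|\xi'-\xi_n'|^2\quad\text{on }A^n\cap U .
\end{equation}
For $t\ge0$ we set
\[
W_t=\{x\in A^n\cap U:\vartheta(x)>t\},\qquad a(t)=\mu_n(W_t),\qquad v_t=(\vartheta-t)\1_{W_t}.
\]
By \eqref{shape}, every $z\in W_0$ satisfies $|z-x_n|\le C\sqrt s$. It also satisfies $\xi_d-\phi_n>q-\phi_n\ge-\frac54s$, so that $\theta_n(z)\ge\theta_n(x_n)-Cs$. In particular, the neighbors of $W_0$ lie in $U$.

On $W_0$ we have $\HH[\vartheta]=\HH[\theta](x_0)+O(\tau)+o(1)$. By Lemma \ref{l:mean} we can fix $\tau$ so that $\bar\kappa\ge\HH[\theta](x_0)-\delta/2$ on $W_0$ for large $n$. If no vertex of $W_0$ can serve as $z_n$, then
\begin{equation}\label{contr}
\bar\kappa+g_n\ge\delta/2\qquad\text{on }W_0 .
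\end{equation}
We assume that \eqref{contr} holds for infinitely many $n$ and derive a contradiction.

\noindent\textbf{Step 2.} We show that
\begin{equation}\label{Dbound}
\D(v_t)\le C\beta\e\,a(t)\qquad\text{for all }t\ge0 .
\end{equation}
Apply Lemma \ref{l:cal} to $W_{t'}$ and integrate over $t'>t$. Recalling \eqref{contr}, we find
\begin{equation}\label{energy}
\frac\delta2\|v_t\|_1+2\E\le|\langle f,v_t\rangle|,\qquad\text{where }\ \E=\sum_{x\in W_t,\ y\notin A^n,\ \vartheta(y)<\vartheta(x)}c_{xy}v_t(x).
\end{equation}
If $x\in Q$ and $y\in Q_i$, then $0<\vartheta(x)-\vartheta(y)<2\beta\ell$, and therefore
\[
\big(v_t(x)-v_t(y)\big)_+\le2\beta\ell\,\1_{W_t}(x)+v_t(x)\1_{\{y\notin A^n\}}.
\]
We estimate the first term by Lemma \ref{l:conc}(i) and the second by \eqref{edges}. This gives
\begin{equation}\label{DE}
\D(v_t)\le C\beta\e\,a(t)+\frac{C\e}\beta\,\E .
\end{equation}
By Lemma \ref{l:noise}, the right hand side of \eqref{energy} is then at most $o(1)(\beta^2a(t)+\E+\|v_t\|_1)$. The last two terms are absorbed by the left hand side, so $\E\le\beta^2a(t)$ for large $n$. Inserting this in \eqref{DE} proves \eqref{Dbound}.

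\noindent\textbf{Step 3.} We show that $a(s/2)\ge c|Q|$. Let $x^*$ maximize $\vartheta$ on $W_0$, and let $Q$ be its cell. For $t$ slightly below $\vartheta(x^*)$ we have $W_t=\{x^*\}$. Lemma \ref{l:cal}, \eqref{contr} and Lemma \ref{l:conc}(ii) give
\[
\frac{2\eta(1/2)}{n\e^{d+1}}\,\#\big(V_n\cap Q_0\setminus A^n\big)\le|f(x^*)|\le\frac{Cb}\e .
\]
Thus $\mu_n(V_n\cap Q_0\setminus A^n)\le Cb\e^d\ll|Q|$, because $b\ll\beta$. So most vertices of $Q_0$ belong to $A^n$. As $\vartheta(x^*)\ge\frac34s$ and $\beta\e\ll s$, they belong to $W_{s/2}$.

\noindent\textbf{Step 4.} We conclude with a differential inequality of De Giorgi type. Let $I(t)=\|v_t\|_1=\int_t^\infty a$. By \eqref{sob} and the two previous steps,
\[
0<I\le C\beta^{1-1/d}(-I')^{1+1/d}\qquad\text{a.e.\ on }(0,s/2).
\]
Integrating, we obtain $I(0)\ge c\,s^{d+1}\beta^{-(d-1)}$. On the other hand, by \eqref{shape} the set $W_0$ is covered by cells of total volume at most $Cs\cdot s^{(d-1)/2}$, and $v_0\le\frac54s$. Hence $I(0)\le Cs^{2+(d-1)/2}$. The two bounds imply $s\le C\beta^2$, contrary to the choice of $s$.
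\end{proof}

\section{Viscosity solutions}
We now pass to the limit. As in \cite{CDM}, no modulus of continuity is needed for the discrete evolutions, since we only use half-relaxed limits and a comparison principle.

\subsection{The level set approach}\label{s:level}
We use the definition of Barles and Georgelin \cite{BG}.

\begin{defin}
A bounded upper semicontinuous function $w$ on $M\times[0,\infty)$ is a \emph{subsolution} if the following holds whenever $\varphi$ is smooth and $w-\varphi$ has a local maximum at a point with $t>0$. If $\nabla\varphi\ne0$ at that point, then $\partial_t\varphi\le\LL\varphi$ there. If $\nabla\varphi=0$ and $\nabla^2\varphi=0$ at that point, then $\partial_t\varphi\le0$ there. A function $u$ is a \emph{supersolution} if $-u$ is a subsolution, and a \emph{solution} if it is both.
\end{defin}

The comparison principle is of a standard kind \cite{Giga,Ilm}. We include the proof to cover the weight and the mobility.

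\begin{lemma}\label{l:comp}
Let $w$ be a subsolution and $u$ a supersolution. If $w\le u$ at $t=0$, then $w\le u$.
\end{lemma}
\begin{proof}
Otherwise there are $T,\delta>0$ such that, for all $\alpha>0$, the function
\[
w(x,t)-u(y,t')-\frac{|x-y|^4+(t-t')^2}\alpha-\frac\delta{T-t},\qquad t\in[0,T),\ t'\ge0,
\]
has a maximum bounded below by a positive constant. At a maximum point, $|x-y|^4/\alpha\to0$ as $\alpha\to0$, and $t,t'>0$ for small $\alpha$. If $x=y$, the second condition in the definition gives $2(t-t')/\alpha+\delta/(T-t)^2\le0\le2(t-t')/\alpha$, which is absurd.

Let then $x\ne y$, and put $z=4|x-y|^2(x-y)/\alpha$. The normal components of $z$ at $x$ and at $y$ are $O(|x-y||z|)$. In particular its tangential components do not vanish. Let $\Pi_x,\Pi_y$ be the orthogonal projections of $\R^D$ onto $T_xM\cap z^\perp$ and $T_yM\cap z^\perp$; then $|\Pi_x-\Pi_y|\le C|x-y|$. For the standard basis $e_1,\dots,e_D$, set $\zeta_l=\sqrt{\psi(x)}\,\Pi_xe_l$ and $\zeta_l'=\sqrt{\psi(y)}\,\Pi_ye_l$, so that $|\zeta_l-\zeta_l'|\le C|x-y|$. The Hessian on $M\times M$ of $|x-y|^4/\alpha$, evaluated on $(\zeta_l,\zeta_l')$, is at most
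\[
\frac C\alpha|x-y|^2|\zeta_l-\zeta_l'|^2+C|x-y||z|\le\frac C\alpha|x-y|^4,
\]
where the second term comes from the second fundamental form of $M$. The first order terms of $\LL$ at $x$ and at $y$ differ by at most $C|x-y||z|$. We apply the theorem on sums \cite[Theorem 3.2]{CIL} in normal coordinates at $x$ and $y$, subtract the two viscosity inequalities and sum over $l$. This gives $\delta/T^2\le C|x-y|^4/\alpha$, a contradiction for small $\alpha$.
\end{proof}

Solutions in the sense of \cite{CIL} are solutions in the sense above. Smooth functions plus or minus $Ct$ are barriers, so Perron's method provides a continuous solution of \eqref{pde} for every $u_0\in C^0(M)$. It is unique by Lemma \ref{l:comp}.

\subsection{Proof of Theorem \ref{t:main}}
In this subsection we assume \eqref{H1} and \eqref{H2}, and we fix $s$ with $\beta^2\ll s\ll h$. For each $n$ we consider a discrete flow $(A^n_j)_{j\ge0}$. The next two lemmas hold along any subsequence.

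\begin{lemma}\label{l:step}
Let $j_n\ge1$, $t_n=j_nh$ and $x_n\in A^n_{j_n}$, with $(x_n,t_n)\to(x_0,t_0)$. Let $\theta$ be smooth on $M\times\R$ with $\nabla\theta(x_0,t_0)\ne0$. Suppose that, for a neighborhood $U$ of $x_0$,
\begin{equation}\label{touch}
\theta(y,jh)\le\theta(x_n,t_n)\qquad\text{for }y\in A^n_j\cap U,\quad j\in\{j_n-1,j_n\}.
\end{equation}
Then $\partial_t\theta\ge\LL\theta$ at $(x_0,t_0)$.
\end{lemma}
\begin{proof}
Let $A'=A^n_{j_n-1}$ and let $\upsilon=-\partial_t\theta/|\nabla\theta|$, evaluated at $(x_0,t_0)$. By \eqref{touch}, $A'\neq V_n$ for large $n$, and $A'\neq\emptyset$ since $A^n_{j_n}\ne\emptyset$. Given $\delta>0$, Proposition \ref{p:key} with $\theta_n=\theta(\cdot,t_n)$ provides vertices $z_n\to x_0$ such that
\begin{gather}
m(z_n)\sd_{A'}(z_n)\le h\big(-\HH[\theta(\cdot,t_0)](x_0)+\delta\big),\label{up}\\
\theta(z_n,t_n-h)\ge\theta(x_n,t_n)+(\upsilon-o(1))\,h\,|\nabla\theta(x_0,t_0)| .\label{pos}
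\end{gather}
In \eqref{pos} we used $s\ll h$. We claim that $\sd_{A'}(z_n)\ge(\upsilon-2\delta)h$ for small $\delta$ and large $n$.

\noindent\textbf{Case 1.} Suppose $\upsilon>0$ and take $\delta<\upsilon$. By \eqref{touch} and \eqref{pos}, the set $A'$ has no vertex within distance $(\upsilon-\delta)h$ of $z_n$. Then \eqref{hop} gives $\sd_{A'}(z_n)\ge(\upsilon-\delta)h-\e$.

\noindent\textbf{Case 2.} Suppose $\upsilon\le0$. Move from $z_n$ in the direction of $\nabla\theta$, along a geodesic of length $(|\upsilon|+\delta)h$. Let $y$ be a vertex within $\gamma\e$ of the endpoint. By \eqref{touch} and \eqref{pos}, $y\notin A'$. Then \eqref{hop} gives $\sd_{A'}(z_n)\ge-(|\upsilon|+\delta)h-o(h)$.

Since $\e\ll h$, the claim holds in both cases. We insert it in \eqref{up}, use $m(z_n)\to(\sigma_0\rho(x_0))^r$, and let $\delta\to0$. The result is $(\sigma_0\rho)^r\upsilon\le-\HH[\theta]$ at $(x_0,t_0)$, which is the assertion.
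\end{proof}

\begin{lemma}\label{l:balls}
There are $R_0,C_0>0$ with the following property. Let $R\le R_0$ and $\bar x\in M$, and let $i_n$ be indices such that $i_nh$ is bounded and $A^n_{i_n}\cap B_R(\bar x)=\emptyset$. Then, for large $n$,
\[
A^n_j\cap B_{R/2}(\bar x)=\emptyset\qquad\text{whenever }0\le(j-i_n)h\le R^2/(2C_0).
\]
\end{lemma}
\begin{proof}
Choose $R_0,C_0$ so that, for every $\bar x$, the function $\varphi=|\cdot-\bar x|^2$ satisfies $\nabla\varphi\ne0$ and $|\LL\varphi|<C_0$ on $\{0<\varphi\le R_0^2\}$. Let
\[
\theta(x,t)=R^2-\varphi(x)-C_0(t-i_nh),
\]
which depends on $n$ only through an additive constant. It suffices to show that $\theta(\cdot,jh)\le0$ on $A^n_j$ for all $j$ in the stated range. Suppose this fails for infinitely many $n$. Let $j_n>i_n$ be the first index at which it fails, and let $x_n$ maximize $\theta(\cdot,j_nh)$ on $A^n_{j_n}$. Then \eqref{touch} holds and $\varphi(x_n)<R^2$. Moreover $\varphi\ge R^2/2$ on $A^n_{j_n-1}$, so $|x_n-\bar x|\ge R/2$ for large $n$ by Lemma \ref{l:jump}. Along a convergent subsequence, Lemma \ref{l:step} gives $-C_0\ge-\LL\varphi$ at the limit point. This contradicts the choice of $C_0$.
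\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $Z_n=\{(x,jh):x\in A^n_j\}$, and let $Z$ be the closed set of all limits of points of $Z_n$ along subsequences. Fix $\bar c>\max|u_0|$, and set $w=0$ on $Z$ and $w=-\bar c$ elsewhere.

\noindent\textbf{Step 1.} We check that $w(\cdot,0)\le u_0$. If $u_0(\bar x)<0$, a ball around $\bar x$ is disjoint from all the initial sets. Then $(\bar x,0)\notin Z$ by Lemma \ref{l:balls}.

\noindent\textbf{Step 2.} We show that $w$ is a subsolution. Let $w-\varphi$ have a local maximum at $(x_0,t_0)$, with $t_0>0$. If $(x_0,t_0)\notin Z$, then $w$ is locally constant, so $\partial_t\varphi$ and $\nabla\varphi$ vanish at that point and there is nothing to prove. Let then $(x_0,t_0)\in Z$, so that $\varphi|_Z$ has a local minimum there.

Suppose first that $\nabla\varphi(x_0,t_0)\ne0$. The function $\theta=-\varphi-|x-x_0|^4-(t-t_0)^2$ has a strict local maximum on $Z$ at $(x_0,t_0)$. Take a subsequence along which $Z_n$ approaches $(x_0,t_0)$. The maximum points of $\theta$ on $Z_n$, within a small compact neighborhood, converge to $(x_0,t_0)$ and satisfy \eqref{touch}. Since $\LL$ is odd, Lemma \ref{l:step} gives $\partial_t\varphi\le\LL\varphi$.

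Suppose now that $\nabla\varphi$ and $\nabla^2\varphi$ vanish at $(x_0,t_0)$. For small $\tau>0$ there is a point $(x_\tau,t_0-\tau)\in Z$ with $|x_\tau-x_0|\le R:=2\sqrt{C_0\tau}$. Indeed, otherwise $A^n(t_0-\tau)\cap B_R(x_0)=\emptyset$ for large $n$, and Lemma \ref{l:balls} would give $(x_0,t_0)\notin Z$. Therefore
\[
0\le\varphi(x_\tau,t_0-\tau)-\varphi(x_0,t_0)=-\tau\,\partial_t\varphi(x_0,t_0)+o(\tau),
\]
and so $\partial_t\varphi(x_0,t_0)\le0$.

\noindent\textbf{Step 3.} Lemma \ref{l:comp} gives $w\le u$, that is, $Z\subseteq\{u\ge0\}$. By compactness, this is the second implication in \eqref{concl}. The first one follows by applying it to the complements and to $-u$. Finally, for any $\delta>0$ and large $n$, the vertices in $A^n(t)\triangle\{u(\cdot,t)>0\}$ lie in the closed set $\{|u(\cdot,t)|\le\delta\}$. The last assertion thus follows from the weak convergence of $\mu_n$.
\end{proof}

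\subsection{Proof of Theorem \ref{t:sharp}}
We now assume \eqref{H3} and fix $s$ with $\beta^2\ll s\ll\e$. The obstruction is that $\sd_A$ takes values in $\e\Z$, as in the quantized motions of \cite{BGN}.

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Pass to a subsequence along which $h/\e\to\lambda\in[0,\infty)$. Let $u_0=R-d_M(\cdot,\bar x)$ with $R$ small. For a short time the ball $\{u_0>0\}$ has a smooth evolution $E_t$ by \eqref{law}, see \cite{HP}. The usual barriers built from the signed distance to $\partial E_t$ show that $u(\cdot,t)$ is positive in $E_t$ and negative outside $\overline{E_t}$.

The initial velocity depends continuously on $R$ and tends to $-\infty$ as $R\to0$. We can therefore choose $R$, a small $t_0>0$ and $x_0\in\partial E_{t_0}$ so that the velocity $V$ at $(x_0,t_0)$ satisfies
\[
V<0,\qquad\lambda|V|\notin\{1,2,\dots\}.
\]
Put $p=\lfloor\lambda|V|\rfloor+1$.

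Suppose that \eqref{concl} holds. Near $(x_0,t_0)$, the sets $Z_n$ then converge in the Kuratowski sense to $\{(x,t):x\in\overline{E_t}\}$. Let $\theta$ be the signed distance from $E_t$, negative inside, minus $|x-x_0|^4+(t-t_0)^2$. At $(x_0,t_0)$ we have
\[
|\nabla\theta|=1,\qquad\partial_t\theta=|V|,\qquad\HH[\theta]=(\sigma_0\rho)^r|V| .
\]
As in the previous proof, there are points $(x_n,t_n)\to(x_0,t_0)$ satisfying \eqref{touch}. Let $A'=A^n_{j_n-1}$ and let $\delta>0$ be small. Proposition \ref{p:key} provides vertices $z_n\to x_0$ with
\[
\theta(z_n,t_n)\ge\theta(x_n,t_n)-o(\e),\qquad\sd_{A'}(z_n)\le-(|V|-\delta)h .
\]
By the choice of $V$ we have $(|V|-\delta)h>(p-1)\e$ for large $n$. Since $\sd_{A'}$ takes values in $\e\Z$, it follows that $\sd_{A'}(z_n)\le-p\e$. This means that every vertex $y$ with $d_n(z_n,y)\le p$ belongs to $A'$.

Move from $z_n$ in the direction of $\nabla\theta$ along a geodesic of length $(p-\delta)\e$, and let $y$ be a vertex within $\gamma\e$ of the endpoint. By \eqref{hop}, $y\in A'$ for large $n$. Hence \eqref{touch} gives
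\[
0\ge\theta(y,t_n-h)-\theta(x_n,t_n)\ge(p-\delta)\e-|V|h-o(\e).
\]
Dividing by $\e$, and letting $n\to\infty$ and then $\delta\to0$, we obtain $p\le\lambda|V|$. This is a contradiction.

The last assertion follows from Theorem \ref{t:main}, because \eqref{H1} and \eqref{H3} imply \eqref{H2}.
\end{proof}

\begin{oss}
In the proof of Theorem \ref{t:main}, the graph distance was used only through the identity $\sd_{V_n\setminus A}=-\sd_A$ and the lower bounds in Lemmas \ref{l:jump} and \ref{l:step}. These also hold for $\operatorname{dist}(x,A)-\operatorname{dist}(x,V_n\setminus A)$, computed in $\R^D$. So Theorem \ref{t:main} remains true for that variant of the scheme.
\end{oss}

\end{document}
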